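\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Rank and linearizability of geodesic $d$-webs on two-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar $d$-web is geodesic if its leaves are geodesics of one torsion-free connection. We prove that a smooth or holomorphic geodesic $d$-web, $d\geq 4$, of rank greater than $\lfloor (d-1)^{2}/4\rfloor$ is linearizable, and that this number is the best possible for every $d$. The classical theorem requires the maximum rank $(d-1)(d-2)/2$. We also prove a converse of Abel's theorem for curved projective structures: if a holomorphic geodesic $d$-web has rank at least $d-1$, then all its abelian relations come from an algebraic curve on a projective surface. The number $d-1$ is also the best possible. For $d\geq 5$, the nonlinearizable geodesic webs of the largest rank come from curves of degree $d+1$ on quadrics.
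\end{abstract}

\section{Introduction}

Let $W_{d}$ be a web formed by $d$ pairwise transversal foliations of a connected two-dimensional manifold $M$. An \emph{abelian relation} of $W_{d}$ is an identity $\theta_{1}+\dots+\theta_{d}=0$, where $\theta_{i}$ is a closed $1$-form vanishing on the leaves of the $i$th foliation. The dimension of the space of abelian relations is the \emph{rank} of the web. It does not exceed $(d-1)(d-2)/2$.

There are two ways to prove that a web is linearizable, that is, locally equivalent to a web of straight lines. The first uses differential invariants. Akivis, Goldberg and Lychagin \cite{AGL} found that for $d\geq4$ the conditions fall into two groups. There are $d-4$ conditions of order two, which say that all leaves are geodesics of one torsion-free connection. Such a web is called \emph{geodesic}; every $4$-web is geodesic. There are also two conditions of order four, which say that the connection can be chosen flat.

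The second way goes back to Lie and Poincar\'{e} and uses the rank. Lie's theorem states that a $4$-web of rank $3$ is linearizable. For webs of hypersurfaces in dimension at least three, the corresponding theorem is due to Bol, Chern and Griffiths, and Tr\'{e}preau (see \cite{BB,CG,PP}). On surfaces it fails for $d\geq 5$, as was first shown by Bol's $5$-web. It remains true that a \emph{geodesic} web of maximum rank is linearizable (see H\'{e}naut \cite{H} and \cite{PP}). The classical proof uses the Poincar\'{e}--Blaschke map and needs all $(d-1)(d-2)/2$ relations. For rank problems in terms of invariants, see \cite{GL}.

In this paper we determine exactly how many relations are needed. About half of them are enough:
\begin{equation*}
\max\{\operatorname{rank}W_{d}:\ W_{d}\text{ is geodesic and not linearizable}\}
=\left\lfloor \frac{(d-1)^{2}}{4}\right\rfloor ,\qquad d\geq 4
\end{equation*}
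(Theorem \ref{main}). Above this rank the fourth-order conditions of \cite{AGL} follow from the second-order ones. For $d=4$ this is Lie's theorem.

We also describe the webs below this bound. If the rank of a holomorphic geodesic web is at least $d-1$, then its abelian relations are instances of Abel's theorem for a curve on an algebraic surface (Theorem \ref{abel}). If the web is not linearizable and its rank exceeds $\lfloor d(d-1)/6\rfloor$, then this surface can be taken to be a quadric (Theorem \ref{quadric}).

The method gives one more result. Agafonov \cite{A} proved that hexagonal geodesic $3$-webs of a metric correspond to cubic integrals of its geodesic flow, and he noted that this does not seem to extend directly to higher degrees. We show that integrals of degree $d$ correspond to geodesic $d$-webs of zero curvature (Theorem \ref{integrals}).

Several ideas are borrowed. The $2$-form of Section 3 is a curved version of the form used by Darboux and Griffiths \cite{G} in the converse of Abel's theorem. The description of a projective structure by rational curves in its space of geodesics is due to Hitchin \cite{Hi} and LeBrun. Neighborhoods of such curves and functions on them are studied in \cite{FL,L}. The invariant polynomials of Section 2 are the relative Killing tensors of Kruglikov \cite{K}. For metrics, the case of degree one of our estimate corresponds to a theorem of Agafonov and Alves \cite{AA} on fractional-linear integrals. The count of sections in Section 4 follows Castelnuovo's method.

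We do not solve Chern's problem of finding all nonlinearizable webs of maximum rank. Those webs are never geodesic; see \cite{PP,FMP} for the known families.

\section{Basic Constructions}

\subsection{Geodesic Webs}

All webs are either real and of class $C^{\infty}$, or holomorphic. Choose local coordinates $x,y$ in which the foliations are given by equations $y'=p_{i}(x,y)$. The unparametrized geodesics of a torsion-free connection are the solutions of an equation
\begin{equation}
y''=\Phi(x,y,y'),\qquad \Phi=A_{0}+A_{1}p+A_{2}p^{2}+A_{3}p^{3},\quad A_{j}=A_{j}(x,y). \label{ode}
\end{equation}
Every such equation arises in this way, and it is called a \emph{projective structure}. The web is geodesic for (\ref{ode}) if
\begin{equation}
(p_{i})_{x}+p_{i}(p_{i})_{y}=\Phi(x,y,p_{i}),\qquad i=1,\dots,d. \label{geod}
\end{equation}

The structure is \emph{flat} if it locally reduces to $y''=0$ by a change of the variables $x,y$. By the theorem of Lie and Liouville, this is equivalent to the vanishing of two differential polynomials $L_{1},L_{2}$ in $A_{0},\dots,A_{3}$ (see \cite{BDE}). We need an explicit expression only for $A_{0}=A_{3}=0$, in which case
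\begin{equation}
3L_{1}=2(A_{1})_{xy}-(A_{2})_{xx}-2A_{1}(A_{1})_{y}+A_{1}(A_{2})_{x}. \label{liouville}
\end{equation}

For $d\geq4$, equations (\ref{geod}) determine the cubic $\Phi$. Hence a geodesic $d$-web, $d\geq 4$, is linearizable if and only if its projective structure is flat.

\subsection{Invariant Polynomials}

Put
\begin{equation*}
X=\partial_{x}+p\,\partial_{y}+\Phi\,\partial_{p}.
\end{equation*}
A \emph{rational integral} is a function $h(x,y,p)$, rational in $p$, such that $Xh=0$. A polynomial $Q$ in $p$ is \emph{invariant with cofactor} $N$ if $N$ is a polynomial in $p$ and
\begin{equation}
XQ=NQ. \label{inv}
\end{equation}

\begin{lemma}
\label{finite}Fix $N$, and consider solutions of $(\ref{inv})$ of degree at most $m$ in $p$.
\begin{enumerate}
\item[(a)] If all coefficients lie in $\C[[x,y]]$, then the solutions form a space of dimension at most $(m+1)(m+2)/2$.
\item[(b)] A smooth solution on a connected domain is determined by its Taylor series at any one point.
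\end{enumerate}
\end{lemma}

\begin{proof}
The lowest homogeneous part of a solution with respect to $(x,y)$ is annihilated by $\partial_{x}+p\,\partial_{y}$. If its degree is $k$, it therefore equals $c(p)(y-px)^{k}$, where $c$ is a polynomial of degree at most $m-k$. Summing over $k$ gives (a).

In particular, $\partial_{x}+p\,\partial_{y}$ is injective on the parts with $k=m+1$. So, differentiating (\ref{inv}) $m$ times, we can express all derivatives of order $m+1$ of the coefficients of $Q$ linearly through those of lower order. The $m$-jet of $Q$ then satisfies a linear ordinary differential equation along any path. This gives (b).
\end{proof}

\section{Abelian Relations of Geodesic Webs}

\subsection{The Basic Identity}

Write $\theta_{i}=f_{i}\,(dy-p_{i}dx)$. These forms make an abelian relation if and only if
\begin{equation}
(f_{i})_{x}+(p_{i}f_{i})_{y}=0,\qquad \sum f_{i}=0,\qquad \sum p_{i}f_{i}=0. \label{ar}
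\end{equation}
Put $P=\prod_{i}(p-p_{i})$ and
\begin{equation*}
\Theta=\sum_{i}\frac{f_{i}}{p-p_{i}}=\frac{Q}{P}.
\end{equation*}
The last two equations in (\ref{ar}) say precisely that $\deg Q\leq d-3$.

By (\ref{geod}) we have
\begin{equation}
X(p-p_{i})=\Phi(p)-\Phi(p_{i})-(p-p_{i})(p_{i})_{y}. \label{xp}
\end{equation}
Since $\Phi$ is a cubic,
\begin{equation*}
\Phi(p_{i})-\Phi(p)+(p-p_{i})\Phi_{p}(p)=(p-p_{i})^{2}(A_{2}+2A_{3}p+A_{3}p_{i}).
\end{equation*}
These two formulas give, for any function $f(x,y)$,
\begin{equation}
(X+\Phi_{p})\frac{f}{p-p_{i}}=\frac{f_{x}+(p_{i}f)_{y}}{p-p_{i}}+f_{y}+(A_{2}+2A_{3}p)f+A_{3}p_{i}f. \label{basic}
\end{equation}

Define the $1$-form $\eta=\alpha\,dx+\beta\,dy=\sum_{i}\eta_{i}$, where
\begin{equation*}
\eta_{i}=\Bigl(\tfrac{2}{3}A_{1}+A_{2}p_{i}+A_{3}p_{i}^{2}-(p_{i})_{y}\Bigr)dx+\Bigl(\tfrac{1}{3}A_{2}+A_{3}p_{i}\Bigr)dy.
\end{equation*}
Dividing (\ref{xp}) by $p-p_{i}$ and summing, we find
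\begin{equation}
XP=\Bigl(\tfrac{d}{3}\Phi_{p}+\alpha+\beta p\Bigr)P. \label{XP}
\end{equation}

\begin{proposition}
\label{dictionary}The map $(\theta_{i})\mapsto Q$ is an isomorphism from the space of abelian relations of a geodesic $d$-web onto the space of polynomials $Q$ of degree at most $d-3$ such that
\begin{equation}
XQ=\Bigl(\tfrac{d-3}{3}\Phi_{p}+\alpha+\beta p\Bigr)Q. \label{XQ}
\end{equation}
\end{proposition}

\begin{proof}
Let $\deg Q\leq d-3$. Apply (\ref{basic}) to each $f_{i}$ and add the results. The polynomial terms cancel, because $\sum f_{i}=\sum p_{i}f_{i}=0$. Hence all the $\theta_{i}$ are closed if and only if $(X+\Phi_{p})\Theta=0$. By (\ref{XP}), this is equation (\ref{XQ}).
\end{proof}

\medskip

We shall also use an invariant form of this statement. Put
\begin{equation*}
\varpi=\iota_{X}(dx\wedge dy\wedge dp)=(dy-p\,dx)\wedge(dp-\Phi\,dx).
\end{equation*}
The equation $(X+\Phi_{p})\Theta=0$ means that $\Theta\varpi$ is closed. In the coordinate $r=1/p$ one has
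\begin{equation*}
\varpi=r^{-3}(dx-r\,dy)\wedge(dr+r^{3}\Phi\,dy),
\end{equation*}
so the condition $\deg Q\leq d-3$ means that $\Theta\varpi$ is regular at $p=\infty$.

Thus, in the holomorphic case, abelian relations correspond to closed meromorphic $2$-forms on the bundle of directions $M\times\PP^{1}$ that are annihilated by $\iota_{X}$ and have at most simple poles, all on the surfaces $\Sigma_{i}=\{p=p_{i}\}$. Near $\Sigma_{i}$ such a form differs from $\theta_{i}\wedge d\log(p-p_{i})$ by a holomorphic form. Hence $\theta_{i}$ is its residue.

\subsection{The Curvature}

The curvature of a $d$-web is the sum of the Blaschke curvature forms of its $3$-subwebs.

\begin{theorem}
\label{integrals}A geodesic $d$-web, $d\geq3$, of a metric $g$ has zero curvature if and only if locally its tangent directions are the zeros of a first integral of the geodesic flow that is a homogeneous polynomial of degree $d$ in the velocities. In this case its local abelian relations correspond bijectively to such integrals of degree $d-3$.
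\end{theorem}

\begin{proof}
First let $d=3$. The forms $\omega_{i}=(dy-p_{i}dx)/P_{p}(p_{i})$ have sum zero. By (\ref{XP}),
\begin{equation*}
(X+\Phi_{p})P^{-1}=-(\alpha+\beta p)P^{-1}.
\end{equation*}
Taking residues and using (\ref{basic}), we get $d\omega_{i}=\omega_{i}\wedge\eta$. These are the structure equations of a $3$-web, so its curvature form is $d\eta$. Since $\eta=\sum\eta_{i}$, the curvature for arbitrary $d$ is $\binom{d-1}{2}d\eta$.

Put $\rho=\log|\det g|$. We have $A_{1}=\Gamma_{11}^{1}-2\Gamma_{12}^{2}$, $A_{2}=2\Gamma_{12}^{1}-\Gamma_{22}^{2}$ and $A_{3}=\Gamma_{22}^{1}$. It follows that along a geodesic
\begin{equation*}
-\ddot{x}/\dot{x}^{2}=\Gamma_{11}^{1}+2\Gamma_{12}^{1}p+\Gamma_{22}^{1}p^{2}=\tfrac{1}{3}(\Phi_{p}+X\rho).
\end{equation*}
So $\dot{x}^{n}G(x,y,p)$ is an integral if and only if $XG=\frac{n}{3}(\Phi_{p}+X\rho)G$.

For $n=d$ and $G=e^{\lambda}P$ this reads $\eta+d\lambda=\frac{d}{3}\,d\rho$. It is locally solvable for $\lambda$ if and only if $d\eta=0$. In that case (\ref{XQ}) says that $\dot{x}^{d-3}e^{\lambda-\rho}Q$ is an integral.
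\end{proof}

\section{The Surface of First Integrals}

In this section $\kk$ is the field of fractions of the ring of formal, or of convergent, complex power series in $x,y$, and $A_{0},\dots,A_{3}\in\kk$. The rational integrals form a subfield of $\kk(p)$.

Let $Y$ be a smooth complex projective surface whose function field is a field of rational integrals. The inclusion $\C(Y)\subset\kk(p)$ defines a morphism
\begin{equation*}
\varphi:\PP_{\kk}^{1}\rightarrow Y_{\kk},
\end{equation*}
where $Y_{\kk}$ is obtained from $Y$ by extension of scalars. An integral that does not depend on $p$ is a complex number, so $\varphi$ is not constant. Its image is a geometrically integral curve $C\subset Y_{\kk}$. We denote by $\delta=C\cdot C$ its self-intersection number.

\subsection{The Self-Intersection Number}

\begin{proposition}
\label{delta}The map $\varphi:\PP_{\kk}^{1}\rightarrow C$ is birational, and $\delta\geq1$. If $\delta\leq2$, then $C$ is smooth. For every line bundle $L$ on $Y$,
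\begin{equation}
\dim H^{0}(Y,L)\leq\sum_{k\geq0}\max(L\cdot C+1-k\delta,\,0). \label{count}
\end{equation}
\end{proposition}

\begin{proof}
The derivations $\partial_{x},\partial_{y}$ act on the functions on $Y_{\kk}$ through their coefficients. If $c$ is a local equation of $C$, then the classes of $c_{x}/c$ and $c_{y}/c$ modulo regular functions do not depend on the choice of $c$. They define global sections $\sigma_{x},\sigma_{y}$ of $\OO_{C}(C)$.

Take a nonempty affine open set $U\subset Y$. An equation of $C$ at its generic point can be written as $c=\sum c_{\nu}h_{\nu}$, with $c_{\nu}\in\kk$ and $h_{\nu}\in\OO(U)$. Then $\sum c_{\nu}h_{\nu}=0$ in $\kk(p)$. Applying $X$ and using $Xh_{\nu}=0$, we obtain
\begin{equation}
\varphi^{\ast}\sigma_{x}+p\,\varphi^{\ast}\sigma_{y}=0. \label{ks}
\end{equation}

Suppose that $\sigma_{y}=0$. Then also $\sigma_{x}=0$, so the ideal of $C$ in $\OO(U)\otimes\kk$ is stable under both derivations. Fix a basis of $\OO(U)$. Take a nonzero element of the ideal with the least number of nonzero coefficients, and make one coefficient equal to $1$. Its derivatives are shorter, so they vanish. The element therefore lies in $\OO(U)$. This is impossible, since $\OO(U)$ embeds in $\kk(p)$.

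Hence $\sigma_{y}\neq0$. By (\ref{ks}), $p=-\sigma_{x}/\sigma_{y}$ is a rational function on $C$, and $\varphi$ is birational onto $C$.

The derivatives $\varphi_{x},\varphi_{y}$ define sections of the normal sheaf $\mathcal{N}=\varphi^{\ast}T_{Y}/T_{\PP^{1}}$. By the chain rule, the natural map $\mathcal{N}\rightarrow\varphi^{\ast}\OO(C)$ takes them to $-\varphi^{\ast}\sigma_{x}$ and $-\varphi^{\ast}\sigma_{y}$. Their ratio is not constant on $\PP^{1}_{\kk}$, so the quotient of $\mathcal{N}$ by its torsion has positive degree. The adjunction formula now gives
\begin{equation*}
1\leq\deg\mathcal{N}=-K_{Y}\cdot C-2=\delta-2p_{a}(C).
\end{equation*}
Thus $\delta\geq1$. If $\delta\leq2$, then $p_{a}(C)=0$ and $C$ is smooth.

Finally, filter $H^{0}(Y,L)\otimes\kk$ by the order of vanishing along $C$. The $k$th quotient embeds in the space of sections of $\varphi^{\ast}(L(-kC))$, a line bundle of degree $L\cdot C-k\delta$ on $\PP_{\kk}^{1}$. This proves (\ref{count}).
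\end{proof}

\subsection{The Plane and the Quadric}

\begin{proposition}
\label{small}
\begin{enumerate}
\item[(a)] If $\delta=1$, then $L_{1}=L_{2}=0$ in $\kk$.
\item[(b)] If $\delta=2$, then there is a birational morphism of $Y$ onto a quadric in $\PP^{3}$ such that $C$ is the preimage of a plane section.
\end{enumerate}
\end{proposition}

\begin{proof}
The Albanese map contracts the rational curve $C$. Since $C\cdot C>0$, the Hodge index theorem shows that this map is constant. Hence $H^{1}(Y,\OO)=0$, the Picard scheme of $Y$ is discrete, and $\OO(C)$ comes from a line bundle $H$ on $Y$.

By Proposition \ref{delta}, $C\cong\PP^{1}_{\kk}$. The exact sequence
\begin{equation*}
0\rightarrow\OO\rightarrow\OO(C)\rightarrow\OO_{C}(C)\rightarrow0
\end{equation*}
shows that $H$ has $\delta+2$ independent sections and no base points. If $\delta=2$, they map $Y$ onto a surface spanning $\PP^{3}$. As $H\cdot H=2$, this surface is a quadric and the map is birational.

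Let $\delta=1$, and let $z=(z_{0},z_{1},z_{2})$ be a basis of sections of $H$. The curve $C$ has an equation $a\cdot z=0$ with $a\in\kk^{3}$, and we may assume that $a=(1,u,v)$. The sections $\sigma_{x},\sigma_{y}$ are the restrictions of $a_{x}\cdot z$ and $a_{y}\cdot z$. They are independent over $\kk$ by (\ref{ks}), so
\begin{equation*}
u_{x}v_{y}-u_{y}v_{x}\neq0.
\end{equation*}
The ratios of the $z_{j}$ are integrals. Applying $X$ twice to $a\cdot z/z_{0}=0$, we see that $a$, $Xa$ and $X^{2}a$ are linearly dependent over $\kk(p)$. That is,
\begin{equation*}
Xu\cdot X^{2}v-Xv\cdot X^{2}u=0.
\end{equation*}
This identity expresses $\Phi$ through the derivatives of $u$ and $v$. The expression is the one obtained by writing $d^{2}v/du^{2}=0$ in the variables $x,y$. For such $\Phi$, the invariants $L_{1},L_{2}$ vanish identically as rational functions of the jets of $u$ and $v$. So they vanish in $\kk$.
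\end{proof}

\section{Linearizability of Geodesic $d$-Webs}

\begin{theorem}
\label{main}A smooth or holomorphic geodesic $d$-web, $d\geq4$, of rank greater than $\lfloor(d-1)^{2}/4\rfloor$ is linearizable near every point. For every $d\geq4$ there is a nonlinearizable geodesic $d$-web of rank $\lfloor(d-1)^{2}/4\rfloor$.
\end{theorem}

\begin{proof}
The second statement is Example 1 in Section 7. To prove the first, let $n$ be the rank and put $m=d-3$. Note that
\begin{equation}
m+1\leq\sum_{k\geq0}\max(m+1-2k,\,0)=\left\lfloor\frac{(d-1)^{2}}{4}\right\rfloor<n. \label{numbers}
\end{equation}

Fix any point of $M$ and pass to Taylor series at this point. By Proposition \ref{dictionary} and Lemma \ref{finite}(b), we get $n$ polynomials
\begin{equation*}
Q_{1},\dots,Q_{n}\in\C[[x,y]][p]
\end{equation*}
of degree at most $m$. They are linearly independent over $\C$ and have a common cofactor $N$. Their ratios are therefore rational integrals.

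Let $Y_{0}\subset\PP^{n-1}$ be the irreducible variety defined by all homogeneous relations with complex coefficients among the $Q_{j}$. A product of $e$ of these polynomials has degree at most $em$ and cofactor $eN$. By Lemma \ref{finite}(a), the Hilbert function of $Y_{0}$ grows at most quadratically. Hence $\dim Y_{0}\leq2$. Since $Y_{0}$ spans $\PP^{n-1}$ and $n>1$, it is not a point.

Let $Y\rightarrow Y_{0}$ be a resolution of singularities, and let $L$ be the pullback of $\OO(1)$. Then $\dim H^{0}(Y,L)\geq n$. As in Section 4, we have a nonconstant morphism $\varphi:\PP_{\kk}^{1}\rightarrow Y_{\kk}$. Its composition with the map to $\PP^{n-1}$ is $(Q_{1}:\dots:Q_{n})$, so $\deg\varphi^{\ast}L\leq m$.

If $Y$ were a curve, then $\varphi$ would be surjective, and $H^{0}(Y,L)\otimes\kk$ would embed in $H^{0}(\varphi^{\ast}L)$. This would give $n\leq m+1$, contrary to (\ref{numbers}).

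So $Y$ is a surface, and $L\cdot C\leq m$. If $\delta\geq2$, then (\ref{count}) contradicts (\ref{numbers}). Hence $\delta=1$. By Proposition \ref{small}(a), the Taylor series of $L_{1}$ and $L_{2}$ vanish at the chosen point. The point was arbitrary, so the projective structure is flat and the web is linearizable.
\end{proof}

\medskip

A metric is projectively flat if and only if it has constant curvature (Beltrami's theorem). This gives the following consequence.

\begin{corollary}
If a connected Riemannian or Lorentzian surface carries a $d$-web of geodesics, $d\geq 4$, of rank greater than $\lfloor(d-1)^{2}/4\rfloor$, then its Gaussian curvature is constant.
\end{corollary}

\section{Algebraization of Geodesic $d$-Webs}

In this section webs are holomorphic, and $M$ is replaced when necessary by a small neighborhood of a generic point. A foliation is called \emph{active} if it has a nonzero component in some abelian relation.

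\subsection{The Converse of Abel's Theorem}

\begin{theorem}
\label{abel}Let $W_{d}$ be a geodesic web of rank at least $d-1$. Then there are a smooth projective surface $Y$, a reduced algebraic curve $\Gamma\subset Y$, and a holomorphic family of rational curves $C_{z}\subset Y$, $z\in M$, with the following properties.
\begin{enumerate}
\item[(a)] The intersection of $C_{z}$ with $\Gamma$ is a cycle $\sum e_{i}\,u_{i}(z)$. The sum is over the active foliations, and $u_{i}:M\rightarrow\Gamma$ is a nonconstant first integral of the $i$th foliation.
\item[(b)] The abelian relations of $W_{d}$ are exactly the relations
\begin{equation*}
\sum e_{i}\,u_{i}^{\ast}\operatorname{Res}_{\Gamma}\Omega=0.
\end{equation*}
Here $\Omega$ ranges over the rational $2$-forms on $Y$ that have at most simple poles along $\Gamma$ and no other polar curve meeting $C_{z}$.
\end{enumerate}
\end{theorem}

\begin{proof}
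We use convergent series. First, every finitely generated field of rational integrals has transcendence degree at most two. To see this, write its generators as $G_{j}/G_{0}$, where the polynomials $G_{0},G_{1},\dots\in\kk[p]$ have no common factor. Then $XG_{j}=NG_{j}$ with $N=XG_{0}/G_{0}$, and $N$ is a polynomial because the $G_{j}$ are coprime. Now apply the Hilbert function argument of Theorem \ref{main} at a point where all the coefficients are holomorphic.

Since the rank exceeds $m+1=d-2$, the proof of Theorem \ref{main} shows that $Y_{0}$ is a surface. Let $h_{1},h_{2}$ be a transcendence basis of $\C(Y_{0})$. The map $\varphi$ has generic rank two, because $\sigma_{y}\neq0$. So $dh_{1}\wedge dh_{2}$ is a nonzero closed form $\Theta_{0}\varpi$.

Fix a nonzero abelian relation, with form $\Theta\varpi$. Both forms are closed, so $\Theta/\Theta_{0}$ is a rational integral. Adjoin it to $\C(Y_{0})$. The new field still has transcendence degree two. Among its smooth projective models that map to $Y_{0}$, choose a model $Y$ with the least $\delta$.

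We regard $\varphi$ as a holomorphic map $M\times\PP^{1}\rightarrow Y$, and we put $C_{z}=\varphi(\{z\}\times\PP^{1})$. By construction, the $2$-form of every abelian relation equals $\varphi^{\ast}\Omega$ for a unique rational $2$-form $\Omega$ on $Y$. No point of $Y$ lies on all the curves $C_{z}$, since blowing it up would lower $\delta$. Hence $\varphi$ contracts no section of $M\times\PP^{1}\rightarrow M$.

Let $D\subset Y$ be an irreducible curve meeting the curves $C_{z}$. After shrinking $M$, the set $\varphi^{-1}(D)$ is a union of disjoint sections $\Sigma$. The map $\varphi$ factors locally through the two-dimensional space of trajectories of $X$. At a generic point of $\Sigma$, the induced map of surfaces has the form
\begin{equation*}
(s,t)\mapsto(s,t^{e}),\qquad \Sigma=\{t=0\},
\end{equation*}
where $e$ is the intersection multiplicity of the corresponding branch of $C_{z}$ with $D$. A $2$-form with a pole of order $\mu\geq1$ along $D$ pulls back to a form with a pole of order $e(\mu-1)+1$ along $\Sigma$. For $\mu=1$ the residue is multiplied by $e$.

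Let $\Gamma$ be the union of those polar curves of the forms $\Omega$ that meet $C_{z}$. The forms $\varphi^{\ast}\Omega$ have only simple poles, and these lie on the active $\Sigma_{i}$. Therefore the poles along $\Gamma$ are simple, and $\varphi^{-1}(\Gamma)$ is the union of the active $\Sigma_{i}$. With $u_{i}=\varphi|_{\Sigma_{i}}$ we obtain (a), and $\theta_{i}=e_{i}u_{i}^{\ast}\operatorname{Res}_{\Gamma}\Omega$.

Conversely, let $\Omega$ be as in (b). Then $\varphi^{\ast}\Omega$ is closed, is annihilated by $\iota_{X}$, and has at most simple poles, all on the $\Sigma_{i}$. By Section 3.1 it defines an abelian relation.
\end{proof}

\subsection{Webs on Quadrics}

\begin{theorem}
\label{quadric}Let $W_{d}$, $d\geq5$, be a nonlinearizable geodesic web of rank greater than $\lfloor d(d-1)/6\rfloor$. Then $M$ is locally the family of planes tangent to a germ of a curve $B$ on a quadric in $\PP^{3}$. The active foliations are defined by the intersection points of these planes with an algebraic curve $\Gamma$ of degree at most $d+1$ on the quadric.

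If the rank equals $\lfloor(d-1)^{2}/4\rfloor$, then $\deg\Gamma=d+1$ and $B\subset\Gamma$. In this case the first integrals of the web are the point of tangency and the $d-1$ remaining intersection points.
\end{theorem}

\begin{proof}
We have
\begin{equation*}
d-2\leq\sum_{k\geq0}\max(d-2-3k,\,0)=\left\lfloor\frac{d(d-1)}{6}\right\rfloor .
\end{equation*}
So Theorem \ref{abel} applies. Inequality (\ref{count}), used for the pullback of $\OO(1)$ from $Y_{0}$, excludes $\delta\geq3$. Proposition \ref{small}(a) excludes $\delta=1$. Thus $\delta=2$, and by Proposition \ref{small}(b) the curves $C_{z}$ are plane sections of a quadric. The map from $Y$ to the quadric is an isomorphism near a generic $C_{z}$, and we use the same letters for curves and their images. The planes depend effectively on two parameters, since $\sigma_{x}$ and $\sigma_{y}$ are independent.

The sections $\sigma_{x},\sigma_{y}$ of a line bundle of degree two have ratio $-p$. So they have exactly one common zero on each $C_{z}$, and it is simple. These zeros form a section $\Sigma\subset M\times\PP^{1}$. Away from $\Sigma$, the map $\varphi$ is a submersion. Along $\Sigma$, the Jacobian of the induced map of surfaces vanishes to order one, and the image of $d\varphi$ is the tangent line of $C_{z}$. Since $\Sigma$ is not contracted, $B=\varphi(\Sigma)$ is a germ of a curve tangent to every $C_{z}$.

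It follows that $e_{i}=2$ if $\Sigma_{i}=\Sigma$, and $e_{i}=1$ otherwise. Hence $\deg\Gamma=\sum e_{i}\leq d+1$. Equality holds only if all foliations are active and $B\subset\Gamma$.

The forms $\Omega$ are sections of $K_{Y}+\Gamma+E$ for some divisor $E$ with $E\cdot C=0$. Since $K_{Y}\cdot C=-4$, inequality (\ref{count}) bounds the rank by $\lfloor(\deg\Gamma-2)^{2}/4\rfloor$. This proves the last statement.
\end{proof}

\section{Examples}

\begin{enumerate}
\item \emph{The bound in Theorem \ref{main} is attained.} Let $c_{1},\dots,c_{d-2}$ be distinct real numbers. Near a generic point, consider the web with first integrals
\begin{equation*}
x,\quad y,\quad (x-c_{1})^{2}(y-c_{1}),\quad\dots,\quad (x-c_{d-2})^{2}(y-c_{d-2}).
\end{equation*}
For every $c$, the curves $(x-c)^{2}(y-c)=\mathrm{const}$ satisfy
\begin{equation*}
y''=-\frac{3y'(y'+2)}{2(x-y)}.
\end{equation*}
Here $A_{0}=A_{3}=0$, so the coordinate lines are geodesics too. Formula (\ref{liouville}) gives $L_{1}=-\frac{5}{2}(x-y)^{-3}$. Thus the web is geodesic, and for $d\geq4$ it is not linearizable.

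Put
\begin{equation*}
q(t)=(t-x)^{2}(t-y),\qquad w(t)=t^{3}-q(t),\qquad R(t)=\prod_{l}(t-c_{l}).
\end{equation*}
The polynomial $w$ has degree at most two. For $i+2j\leq d-3$, consider
\begin{equation*}
\frac{t^{i}w(t)^{j}}{R(t)}\left(\frac{2\,dx}{t-x}+\frac{dy}{t-y}\right).
\end{equation*}
This rational function of $t$ is $O(t^{-2})$ at infinity, so its residues have sum zero:
\begin{equation*}
\frac{2x^{i+3j}\,dx}{R(x)}+\frac{y^{i+3j}\,dy}{R(y)}
-\sum_{l}\frac{c_{l}^{\,i}\,\bigl(c_{l}^{3}-q(c_{l})\bigr)^{j}}{R'(c_{l})}\,\frac{dq(c_{l})}{q(c_{l})}=0.
\end{equation*}
This is an abelian relation.

If a linear combination of these relations is trivial, then the corresponding rational function has no poles, so it is zero. Hence the corresponding combination of the monomials $t^{i}w^{j}$ vanishes. Since $t$ and $w$ are independent functions of $(t,x,y)$, all the coefficients are zero.

We have found $\lfloor(d-1)^{2}/4\rfloor$ independent relations. By the first part of Theorem \ref{main}, there are no others.

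\item \emph{The bound $d-1$ in Theorem \ref{abel} cannot be lowered.} Let $d\geq4$. Take a point of $\C^{d}$ with distinct coordinates $t_{i}$, and put $\theta_{i}=e^{t_{i}}dt_{i}$. The $d-2$ closed Pfaffian equations
\begin{equation*}
\sum_{i}t_{i}^{k}\,\theta_{i}=0,\qquad k=0,\dots,d-3,
\end{equation*}
define a surface $M$ through this point. On $M$ we have
\begin{equation*}
\theta_{i}=\frac{a+t_{i}b}{\prod_{j\neq i}(t_{i}-t_{j})}
\end{equation*}
for two independent $1$-forms $a$ and $b$. So the functions $t_{i}$ define a $d$-web of rank at least $d-2$.

The function $-a/b$ is fractional-linear in $p$. The curves along which it is constant therefore satisfy an equation of the form (\ref{ode}). On a leaf of the $i$th foliation this function equals the constant $t_{i}$, so the web is geodesic.

If the conclusion of Theorem \ref{abel} held, then $\theta_{1}$ and $t_{1}\theta_{1}$ would be rational differentials on an algebraic curve. Then $t_{1}$ and $e^{t_{1}}$ would be algebraically dependent, which is false. In particular, the rank is exactly $d-2$.

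\item \emph{The geodesic condition cannot be dropped.} Bol's $5$-web has rank $6>4$ and is not linearizable. The families in \cite{PP,FMP} give nonlinearizable webs of maximum rank with arbitrarily many foliations. By Theorem \ref{main}, every nonlinearizable $d$-web of rank greater than $\lfloor(d-1)^{2}/4\rfloor$ already violates one of the second-order conditions of \cite{AGL}.
\end{enumerate}

\end{document}
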